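\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,amscd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rt}{{\R^\times}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\xd}{\mathrm{d}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{\bf Precontact reduction: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the contact and precontact Marsden-Weinstein-Meyer theorems of Grabowska and Grabowski, for an arbitrary value $\mu$ of the moment map and without co-orientability. The level set is cut out by the contact Hamiltonians of the elements of $\ker(\mu)$, and the Lie algebra of the reduction group is the kernel of the form $\mu([\cdot,\cdot])$ on $\ker(\mu)$. With this description, Cartan's formula turns the theorem into linear algebra in a single contact hyperplane. Neither symplectic reduction nor characteristic foliations are used. In the contact case, the assumptions of weak regularity and transversality turn out to be superfluous. In the precontact case, we determine exactly when the reduction at a weakly regular value succeeds.
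\end{abstract}

\section{Introduction}
The symplectic reduction of Marsden and Weinstein \cite{MW} and Meyer \cite{Meyer} has several counterparts in contact geometry. Reduction at the zero value of the moment map goes back to Guillemin and Sternberg \cite{GS}, Albert \cite{Albert}, Geiges \cite{Geiges}, and Loose \cite{Loose}. Nonzero values $\mu$ are more delicate. Albert's quotient depends on the contact form, and the construction of Zambon and Zhu \cite{ZZ} uses contact groupoids and need not produce a contact manifold. Willett \cite[Theorem 1]{Willett} obtained a contact quotient for actions preserving a contact form, under the condition $\ker(\mu)+\g_\mu=\g$, where $\g_\mu$ is the coadjoint isotropy algebra.

\medskip
Grabowska and Grabowski \cite{GG} treat all values $\mu$, all actions by contactomorphisms, and all contact structures, co-orientable or not. They also allow precontact structures. Their moment map $J$ lives on the symplectic cover $\tau:P\to M$ of the contact manifold. The set $M_\mu=\tau(J^{-1}(\mu))$ is divided by the connected Lie subgroup $G^0_{[\mu]}\subset G$ with the Lie algebra
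\begin{equation}\label{g0}
\g^0_{[\mu]}=\{\xi\in\ker(\mu)\mid \ad^*_\xi(\mu)\in\R\mu\}.
\end{equation}
This choice of the group incorporates a correction due to de Lucas, Rivas, Vilari\~no, and Zawora \cite[Section 5]{LRVZ}, and we always refer to the corrected version of \cite{GG}. For contact manifolds, we prove the following (cf. Theorem \ref{main}).

\begin{theorem}\label{contact}
Let a Lie group $G$ act by contactomorphisms on a contact manifold $(M,C)$, and let $\mu\in\g^*$ be a value of the moment map. Then $G^0_{[\mu]}$ preserves $M_\mu$. If it acts there freely and properly, then $M_\mu$ is a submanifold transversal to $C$, the orbit map $\pi:M_\mu\to M(\mu)=M_\mu/G^0_{[\mu]}$ is a submersion onto a manifold, and $C(\mu)=\sT\pi(C\cap\sT M_\mu)$ is a contact structure on $M(\mu)$.
\end{theorem}

\noindent This is \cite[Theorem 1.1]{GG} with two assumptions removed, namely weak regularity of $\mu$ and transversality. The same argument gives the precontact version \cite[Theorem 6.4]{GG}, including its assertions about covers. The regularity assumption of that version can be read in two ways. Under one reading we prove it as stated. Under the other it has a degenerate exception, and we prove it in all remaining cases (Remark \ref{reading} and Example \ref{counter}).

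\medskip
The idea is to work with the subspace $\h=\ker(\mu)$, although it is usually not a subalgebra. At $y\in M_\mu$, its fundamental vector fields span a subspace $W$ of the symplectic vector space $C_y$. We show in a few lines that
$$C_y\cap\sT_yM_\mu=W^\perp\qquad\text{and}\qquad \ker(\sT_y\pi)=W\cap W^\perp.$$
The reduced hyperplane is therefore $W^\perp/(W\cap W^\perp)$, and this space is symplectic for every subspace $W$.

\medskip
Let us compare this with the earlier proofs. In \cite{GG}, a characteristic distribution is computed on the cover, separately for $\mu=0$ and $\mu\ne0$. The quotient is then supplied by a reduction theory for presymplectic $\Rt$-bundles along simple foliations \cite[Theorems 3.1, 3.4, 3.8]{GG}, which involves matching the leaves on $P$ with those on $M$ and showing that the $\Rt$-action on the leaf space is free and proper. We need no part of that theory. The paper \cite{LRVZ} deals with co-oriented structures and proceeds through exact $k$-symplectic reduction. Willett's proof of his special case works on $M$, as ours does, and is the closest to it. It starts, however, from the orthogonal complement of the orbit of the reduction group. This leads to a larger auxiliary level set, and the return to $M_\mu$ takes a splitting of $\g$ and a dimension count, which is where his extra condition is used. Starting from $W$ removes these steps together with the condition.

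\medskip
Several ingredients are borrowed. For $\mu=0$, the space $W$ is isotropic and our computation is the classical one (cf. \cite{Geiges} and \cite[Proposition 3.1]{Willett}), while the double orthogonal complement is familiar from \cite{MW}. For invariant contact forms, regularity is deduced from freeness in \cite[Lemma 3.6]{Willett}. Lerman \cite[Section 2]{Lerman} defines the moment map on the annihilator of $C$ and describes the zero level as the set where the orbits are tangent to $C$. When $\mu$ is fixed by the coadjoint action, so that $\ker(\mu)$ is an ideal, the reduction at $\mu$ is known to be an open part of the reduction at zero by $\ker(\mu)$; see \cite[proof of Theorem 2]{Willett} and, for cotangent lifts, \cite{LE}. Our contribution is the observation that the zero-level computation needs only a linear subspace of $\g$, and that it then produces the algebra (\ref{g0}) by itself.

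\medskip
Section 2 fixes the definitions. Section 3 contains the computation, the reduction theorem, and two examples, and Section 4 has some closing comments.

\section{Basics of precontact geometry}
All objects are smooth, and submanifolds are embedded and of pure dimension. Apart from elementary calculus on manifolds and Lie groups, we use only the quotient manifold theorem \cite[Theorem 21.10]{Lee}: if a Lie group $K$ acts freely and properly on a manifold $N$, then $N/K$ has a unique manifold structure for which the orbit map is a submersion.

Let $C\subset\sT M$ be a field of hyperplanes, locally the kernel of a nowhere-vanishing 1-form $\eta$. We put
$$\beta=\xd\eta\,\big|_C.$$
Replacing $\eta$ with $\varphi\eta$ replaces $\beta$ with $\varphi\beta$. Hence, the $\beta$-orthogonal complement $W^\perp\subset C_y$ of a subspace $W\subset C_y$ does not depend on $\eta$.

\begin{definition}[\cite{GG}]
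The \emph{characteristic distribution} of $C$ is $\chi(C)=\ker(\beta)$. The field $C$ is a \emph{precontact structure} if $\chi(C)$ has constant rank, and a \emph{contact structure} if $\chi(C)=0$. A \emph{contactomorphism} is a diffeomorphism preserving $C$. A submanifold $N$ is \emph{transversal} if $\sT_yN\not\subset C_y$ for every $y\in N$.
\end{definition}

\noindent Passing to the symplectic vector space $C_y/\chi(C)_y$, we see that $W^{\perp\perp}=W+\chi(C)_y$. Since $\chi(C)_y\subset W^\perp$, it follows that
\begin{equation}\label{lin}
\ker\big(\beta\,\big|_{W^\perp}\big)=W^\perp\cap W^{\perp\perp}=(W\cap W^\perp)+\chi(C)_y.
\end{equation}

\subsection{Presymplectic covers}
We recall covers because the theorems of \cite{GG} are phrased in terms of them. Let $\Rt$ be the multiplicative group of nonzero reals. A \emph{presymplectic cover} of a precontact manifold $(M,C)$ is a principal $\Rt$-bundle $\tau:P\to M$, with the action $h$, carrying a closed 2-form $\omega$ of constant rank such that $h_s^*\omega=s\,\omega$ and the 1-form $\vartheta=i_\nabla\omega$ has kernel $(\sT\tau)^{-1}(C)$. Here, $\nabla$ is the generator of the flow $h_{e^t}$. The following is known, and we include the proof for completeness.

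\begin{proposition}\label{cover}
The bundle $P_C\subset\sT^*M$ of nonzero covectors annihilating $C$, with the differential of the tautological 1-form, is a presymplectic cover of the precontact manifold $(M,C)$. It is symplectic exactly when $C$ is contact. Every presymplectic cover is canonically isomorphic to it.
\end{proposition}
\begin{proof}
In the trivialization $(y,s)\mapsto s\eta_y$, the tautological form is $s\eta$, so $\omega=\xd s\wedge\eta+s\,\xd\eta$ and $\vartheta=s\eta$. Complete $\eta_y$ to a basis of $\sT^*_yM$ by covectors $e^i$, and write $\xd\eta_y=\gamma\wedge\eta_y+\beta'$, where $\gamma$ and $\beta'$ involve only the $e^i$. Then $\omega=(\xd s+s\gamma)\wedge\eta+s\beta'$ at $(y,s)$, so $\rank\omega=2+\rank\beta$. This proves the first two claims.

On an arbitrary cover, $\xd\vartheta=\Ll_\nabla\omega=\omega$ and $h_s^*\vartheta=s\,\vartheta$. Thus $\vartheta=s\eta$ with $\ker(\eta)=C$ in every local trivialization. Regarding $\vartheta_x$ as a covector at $\tau(x)$ gives the isomorphism $x\mapsto\vartheta_x$ onto $P_C$.
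\end{proof}

\noindent From now on $P=P_C$. A contactomorphism acts on $P$ by its cotangent lift. This is its only lift to an automorphism of the cover, since an automorphism over the identity preserves $\vartheta=s\eta$, hence also $s$.

\section{Marsden-Weinstein-Meyer reduction on the base}
\subsection{Level sets of the moment map}
Let a Lie group $G$ act by contactomorphisms on a precontact manifold $(M,C)$. For $\xi\in\g$, let $\xi^c$ be the generator of the flow $y\mapsto\exp(-t\xi)y$, so that $[\zeta^c,\xi^c]=[\zeta,\xi]^c$. The \emph{moment map} $J:P\to\g^*$ is obtained by evaluating $\vartheta$ on the lifts of these vector fields, that is, $\la J(x),\xi\ra=\la x,\xi^c\ra$. Over the domain of a local form $\eta$,
$$J(y,s)=s\,\Phi(y),\qquad\text{where}\quad \la\Phi,\xi\ra=f_\xi:=\eta(\xi^c).$$
We do not assume that $\eta$ is invariant. Fix a value $\mu$ of $J$, possibly zero, and put
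$$\h=\ker(\mu),\qquad \fk=\{\xi\in\h\mid[\xi,\h]\subset\h\},\qquad N=M_\mu=\tau(J^{-1}(\mu)).$$
By the Jacobi identity, $\fk$ is a subalgebra. The annihilator of $\h$ is $\R\mu$, so $\fk$ is the algebra (\ref{g0}). We write $K=G^0_{[\mu]}$.

A point $y$ lies in $N$ if and only if $\Phi(y)\in\Rt\mu$. Consequently, $P_{[\mu]}:=J^{-1}(\Rt\mu)$ equals $\tau^{-1}(N)$. Also, \emph{near each of its points, $N$ is the common zero set of the functions $f_\xi$, $\xi\in\h$}, since for $\mu\neq0$ the remaining condition $\Phi\ne0$ is open. Without reference to $\eta$,
$$y\in N\quad\Longleftrightarrow\quad\{\xi\in\g\mid\xi^c(y)\in C_y\}=\h.$$
Replacing $y$ with $gy$ transforms the subspace in braces by $\Ad_g$. As $K$ is connected and $[\fk,\h]\subset\h$, we have $\Ad_g(\h)=\h$ for $g\in K$, so $K$ preserves $N$ and $P_{[\mu]}$.

For $y\in N$, put
$$W_y=\h^c(y)\subset C_y,\qquad E_y=\bigcap_{\xi\in\h}\ker\big(\xd f_\xi(y)\big),\qquad D_y=E_y\cap C_y.$$
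The next proposition is the core of the proof. It requires neither regularity nor freeness.

\begin{proposition}\label{key}
For every $y\in N$,
\begin{description}
\item{(1)} the kernel of $\beta$ restricted to $D_y$ is $\fk^c(y)+\chi(C)_y$;
\item{(2)} the linear map $A_y:\h\to C_y^*$, $A_y(\xi)=\xd f_\xi\,\big|_{C_y}$, has kernel $\{\xi\in\fk\mid\xi^c(y)\in\chi(C)_y\}$.
\end{description}
\end{proposition}
\begin{proof}
Let $\xi,\zeta\in\h$. The action preserves $C$, so $\Ll_{\xi^c}\eta=\xd f_\xi+i_{\xi^c}\xd\eta$ vanishes on $C$. Thus
\begin{equation}\label{cartan}
\xd f_\xi(v)=\beta(v,\xi^c(y))\qquad\text{for}\quad v\in C_y,
\end{equation}
and therefore $D_y=W_y^\perp$. Next, $\zeta^c(f_\xi)=(\Ll_{\zeta^c}\eta)(\xi^c)+\eta([\zeta^c,\xi^c])$, and the first summand vanishes at $y$ because $\xi^c(y)\in C_y$. Hence, (\ref{cartan}) gives
\begin{equation}\label{bracket}
\beta(\zeta^c(y),\xi^c(y))=\la\Phi(y),[\zeta,\xi]\ra.
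\end{equation}
Since $\ker\Phi(y)=\h$, an element $\zeta\in\h$ satisfies $\zeta^c(y)\in W_y^\perp$ if and only if $\zeta\in\fk$. So $W_y\cap W_y^\perp=\fk^c(y)$, and the first claim follows from (\ref{lin}). By (\ref{cartan}), $A_y(\xi)=0$ means that $\xi^c(y)\in\chi(C)_y$. As $\chi(C)_y\subset W_y^\perp$, this forces $\xi\in\fk$, which proves the second claim.
\end{proof}

\noindent The image of $A_y$ is the annihilator of $D_y$ in $C_y^*$. If $K$ acts freely on $N$, then $\xi\mapsto\xi^c(y)$ is injective on $\fk$, so
\begin{equation}\label{dim}
\dim\big(\fk^c(y)\cap\chi(C)_y\big)=\dim\ker(A_y)=\dim\h-\dim C_y+\dim D_y.
\end{equation}
The value $\mu$ is \emph{weakly regular} if $J^{-1}(\mu)$ is a submanifold whose tangent spaces are the kernels of $\sT J$. The following translation of this condition is not needed for Theorem \ref{contact}.

\begin{proposition}\label{weak}
If $\mu$ is weakly regular, then $N$ is a submanifold and $\sT N=E$.
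\end{proposition}
\begin{proof}
We work over the domain of $\eta$. If $\mu=0$, then $J^{-1}(\mu)=N\times\Rt$, and $N$ is its transverse intersection with $\{s=1\}$. If $\mu\ne0$, choose $\zeta\in\g$ with $\la\mu,\zeta\ra=1$. Then $J^{-1}(\mu)$ lies in the graph $s=1/f_\zeta$, which $\tau$ maps diffeomorphically onto an open subset of $M$. In both cases, $N$ is a submanifold and $\sT_yN=\sT\tau(\ker\sT_xJ)$ for $x=(y,s)\in J^{-1}(\mu)$. Since $\sT_xJ(v,a)=s\,\xd\Phi(v)+a\,\Phi(y)$, this space is $\{v\mid\xd\Phi(v)\in\R\mu\}=E_y$.
\end{proof}

\subsection{The precontact reduction theorem}
\begin{theorem}\label{main}
Let a Lie group $G$ act by contactomorphisms on a precontact manifold $(M,C)$ with a presymplectic cover $(P,\omega)$. Let $\mu$ be a value of the moment map such that $K=G^0_{[\mu]}$ acts freely and properly on $M_\mu$. Assume one of the following:
\begin{description}
\item{(a)} $C$ is a contact structure;
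\item{(b)} $\mu$ is weakly regular, and the distribution $\fk^c\cap\chi(C)$ is regular (smooth and of constant rank) on $M$, or just on a neighbourhood of $M_\mu$;
\item{(c)} $\mu$ is weakly regular, and $M_\mu$ is transversal.
\end{description}
Then $M_\mu$ is a transversal submanifold, $\pi:M_\mu\to M(\mu)=M_\mu/K$ is a submersion onto a manifold, and $C(\mu)=\sT\pi(C\cap\sT M_\mu)$ is a precontact structure with
\begin{equation}\label{char}
\chi(C(\mu))=\sT\pi\big(\chi(C)\,\big|_{M_\mu}\big).
\end{equation}
Furthermore, $K$ acts freely and properly on $P_{[\mu]}$, and $P(\mu)=P_{[\mu]}/K$ is a presymplectic cover of $(M(\mu),C(\mu))$. The orbit maps form a morphism of $\Rt$-bundles
$$\begin{CD}
P_{[\mu]} @>{\tilde\pi}>> P(\mu)\\
@V{\tau}VV @VV{\tau_\mu}V\\
M_\mu @>{\pi}>> M(\mu),
\end{CD}$$
and the 2-form $\omega(\mu)$ of this cover satisfies $\tilde\pi^*\omega(\mu)=\omega\,\big|_{P_{[\mu]}}$. If $C$ is contact, then $C(\mu)$ is contact and $\omega(\mu)$ is symplectic.
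\end{theorem}

\begin{proof}
\emph{1. The set $N=M_\mu$ is a transversal submanifold with $\sT N=E$.}
In case (a), $A_y$ is injective by (\ref{dim}). So, for $\xi$ running through a basis of $\h$, the differentials of the functions $f_\xi$ defining $N$ are linearly independent, even after restriction to $C_y$. Hence, $N$ is a submanifold with $\sT_yN=E_y$ and $E_y+C_y=\sT_yM$.

In cases (b) and (c), Proposition \ref{weak} applies, and only transversality in case (b) is left. Suppose that $E_y\subset C_y$. Then $\eta_y=\xd f_\xi(y)$ for some $\xi\in\h$, so $\xi\in\ker(A_y)$, that is, $\xi\in\fk$ and $\xi^c(y)\in\chi(C)_y$. For a basis $(\xi_i)$ of $\fk$, the fields $\xi_i^c$ are independent near $y$. We can therefore extend $\xi^c(y)$ to a local section $\sum a_i\xi_i^c$ of $\fk^c\cap\chi(C)$, with smooth $a_i$ and $\xi=\sum a_i(y)\xi_i$. This section lies in $C$, so $\sum a_if_{\xi_i}=0$. Differentiating at $y$, where all $f_{\xi_i}$ vanish, we get $\xd f_\xi(y)=0$, contrary to $\eta_y\ne0$.

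\medskip\noindent\emph{2. The reduced structure.}
By the quotient manifold theorem, $\pi$ is a submersion onto a manifold. By Step 1, $D=C\cap\sT N$ is a field of hyperplanes on $N$. It is $K$-invariant and contains $\ker(\sT\pi)=\fk^c$. So $\sT\pi(D_y)$ is a hyperplane depending only on $\pi(y)$, and $D=(\sT\pi)^{-1}(C(\mu))$. If $\sigma$ is a local section of $\pi$ through $y$, then $\bar\eta=\sigma^*\eta$ has kernel $C(\mu)$, so $C(\mu)$ is smooth. The forms $\eta|_N$ and $\pi^*\bar\eta$ both define $D$ near $y$, whence
\begin{equation}\label{factor}
\eta\,\big|_N=\varphi\cdot\pi^*\bar\eta\qquad\text{and}\qquad \beta\,\big|_D=\varphi\cdot(\pi^*\xd\bar\eta)\,\big|_D
\end{equation}
for a nowhere-vanishing function $\varphi$. Thus $\sT\pi$ maps the kernel of $\beta|_D$ onto $\chi(C(\mu))$, and Proposition \ref{key} gives (\ref{char}). If $C$ is contact, then so is $C(\mu)$, and Theorem \ref{contact} is proved. In general, the rank of $\chi(C(\mu))$ at $\pi(y)$ is $\dim\chi(C)_y-\dim(\fk^c(y)\cap\chi(C)_y)$, which is constant by (\ref{dim}).

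\medskip\noindent\emph{3. The reduced cover.}
The action of $K$ on $P_{[\mu]}$ is free and proper, because $\tau$ maps it equivariantly to a free and proper action. Let $(\bar P,\omega(\mu)=\xd\bar\vartheta)$ be the cover of $(M(\mu),C(\mu))$ given by Proposition \ref{cover}; it is symplectic if $C(\mu)$ is contact. A covector $x\in P$ at $y\in N$ restricts to a covector on $\sT_yN$ with kernel $D_y$. So there is a unique $\tilde\pi(x)\in\bar P$ over $\pi(y)$ with
$$x\,\big|_{\sT_yN}=\tilde\pi(x)\circ\sT_y\pi.$$
By (\ref{factor}), this map reads locally $\tilde\pi(y,s)=(\pi(y),\varphi(y)s)$. It is therefore a surjective submersion and a morphism of $\Rt$-bundles over $\pi$, and $\tilde\pi^*\bar\vartheta=\vartheta|_{P_{[\mu]}}$. Differentiating gives $\tilde\pi^*\omega(\mu)=\omega|_{P_{[\mu]}}$. Finally, $\tilde\pi$ is $K$-invariant by its definition and injective on each fiber of $\tau$, so its fibers are the $K$-orbits. Hence, it identifies the manifold $P_{[\mu]}/K$ with $\bar P$.
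\end{proof}

\begin{remark}\label{reading}
In \cite[Theorem 6.4]{GG}, $\mu$ is weakly regular and $\fk^c\cap\chi(C)$ is assumed to be regular, but the statement does not say on which set. If regularity is meant on $M$, this is case (b). The discussion preceding that theorem suggests that it is meant only along $M_\mu$. By (\ref{dim}), it then says that $C\cap\sT M_\mu$ has constant rank. So either $M_\mu$ is transversal, which is case (c), or $\sT M_\mu\subset C$ everywhere. The second possibility is tacitly excluded in \cite[Theorem 6.2]{GG}, where $C\cap\sT M_\mu$ is called a field of hyperplanes.

It has to be excluded: if $\sT_yM_\mu\subset C_y$, then $\sT\pi(C_y\cap\sT_yM_\mu)$ is the whole tangent space of $M(\mu)$. In other words, for a weakly regular value and a free and proper action, transversality is necessary and sufficient for the conclusion. Case (c) thus contains every instance in which the conclusion of \cite[Theorem 6.4]{GG} holds, whichever form of the regularity assumption is adopted, on $M$ or on the cover.
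\end{remark}

\begin{example}\label{counter}
The degenerate possibility does occur. Take $M=\R^4$ with coordinates $(z,p,q,u)$ and $\eta=\xd z-p\,\xd q$, so that $\chi(C)=\R\partial_u$. Let $G=\R^2$ act by
$$(a,t)\cdot(z,p,q,u)=(e^tz,e^tp,q+a,u+t).$$
Then $J=(sp,-sz)$ has $0$ as a regular value, and $K=G$ acts simply transitively on $M_0=\{z=p=0\}$. Along $M_0$, the intersection $\g^c\cap\chi(C)=\R\partial_u$ is regular. So is its counterpart along $P_{[0]}$, where the orbits are tangent to $\partial_q$ and $\partial_u-s\partial_s$, whose span meets $\ker(\omega)=\R\partial_u$ trivially. However, $\eta$ vanishes on $\sT M_0$, and $M(0)$ is a point, which carries no field of hyperplanes.
\end{example}

\begin{example}
In the contact case, Step 1 gives
$$\dim M(\mu)=\dim M-\dim\h-\dim\fk.$$
Consider the example of Willett \cite[Section 3]{Willett} in which his condition fails: $G=\mathrm{SL}(2,\R)$ acts on $M=\sT^*G\times\R$ by lifted translations, and $\la\mu,\xi\ra$ is the lower left entry of $\xi$. Here, $\h$ is the subalgebra of upper triangular matrices, so $\fk=\h$. The subgroup $K$ is closed in $G$, so it acts freely and properly on $M$. Theorem \ref{contact} needs no further verification and yields a contact manifold of dimension $7-2-2=3$.
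\end{example}

\section{Conclusions and outlook}
Contact and precontact reduction at an arbitrary value of the moment map rests on the two identities (\ref{cartan}) and (\ref{bracket}). The first identifies $C\cap\sT M_\mu$ with an orthogonal complement. The second shows that the contact 2-form, evaluated on $\ker(\mu)$, is a multiple of $\mu([\cdot,\cdot])$, which explains why (\ref{g0}) is the right Lie algebra to divide by. The reduced cover comes afterwards, by restricting covectors. Since Proposition \ref{key} holds at singular points as well, it may be useful for extending the stratified quotients of \cite{Willett} to this generality. We have not pursued this question.

\end{document}
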